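\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Minimax estimation of intervention-specific mean outcomes when the timing of treatment is prescribed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent This paper studies interventions that prescribe when things are done: start treatment as soon as a marker changes, repeat a test after three months, never let a month pass without a visit. In continuous-time data, an action at a prescribed instant has probability zero, so the positivity condition behind existing estimators fails. With $K$ prescribed times, weighting estimators based on a grace period or a time grid cannot converge faster than $n^{-1/(K+2)}$.

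We show that the exponent need not depend on $K$. Our model is a partially observed jump process with bounded rates, whose response to an action is constant, or Lipschitz, in the time of the action. The rates need not be smooth and the observed data need not be Markov. We represent the mean outcome as a product of $K$ operators, one for each prescribed time, and prove that the minimax rate is $n^{-1/3}(\log n)^{2(K-1)/3}$ for static and dynamic regimes alike.

A signed combination of doubly robust estimators attains this rate when the treatment mechanism is known, or when the nuisance parameters are estimated at polynomial rates faster than $n^{-1/6}$. If the covariates are finite-valued measurements taken at visits, nothing needs to be known about the mechanism beyond bounds on its intensity. In that case the best dynamic regime for timing and treatment can be learned with regret $n^{-1/3}(\log n)^{(2K-1)/3}$, which is also minimax.
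\end{abstract}

\section{Introduction}

We consider $n$ independent subjects whose treatments, tests and covariate changes are recorded at irregular times in an interval $[0,\tau]$. We are interested in the mean outcome that would be seen if the timing of treatments and tests were set by a given rule. The rule may react to the subject's history, and the observed timing may be subject to time-dependent confounding. We determine how accurately this mean can be estimated and how well the best rule can be learned.

Rytgaard, Gerds and van der Laan (2022) extended efficient estimation of the g-computation formula (Robins, 1986) to continuous time. Like the approach of R{\o}ysland (2011), their theory requires the distribution under the intervention to be absolutely continuous with respect to that of the data. They work it out for interventions that leave the visit times alone, a class also treated by Ohlendorff et al.\ (2026). They further define interventions on the schedule, give a guaranteed monthly visit as an example, and name regular monitoring as a goal for future work. Such a rule, however, places an action at a prescribed instant, and when visit times are continuous this never happens in the data. Gill (2004) already pointed to this difficulty. The recent identification theory of Ryalen, Stensrud and R{\o}ysland (2026) covers deterministic regimes, but its positivity condition fails when deviation at a prescribed time is certain.

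In practice the rule is replaced by a surrogate, either by granting a grace period (Cain et al., 2010) or by rounding all times to a grid. A window of length $h$ causes a bias of order $h$, and a fraction of order $h^K$ of the subjects meet $K$ such windows. The best compromise is an error of order $n^{-1/(K+2)}$. The same deterioration is known for continuous doses, whose effects are also estimated by smoothing (Kennedy et al., 2017). For $K$ doses in discrete time and under second-order smoothness, Kallus and Uehara (2020) obtain the rate $n^{-2/(K+4)}$. They remove $K$ from the exponent when the observed states form a Markov decision process, which medical records seldom do.

We show that no Markov property of the data is needed. Suppose that the subject has a state, of any complexity and possibly hidden, which changes at a bounded rate. A short delay of one action then matters only if something happens during the delay. The effects of delaying different actions therefore multiply, and the mean outcome has bounded \emph{mixed} differences in the $K$ delays, although none of the rates is assumed to be smooth (Theorem~\ref{thm:rep}). For dynamic regimes this rests on letting a delayed regime base its decisions on the times at which past actions were due. It follows that the biases of differently shaped grace periods can be made to cancel. We obtain the minimax rate, including its logarithmic factor (Theorem~\ref{thm:minimax}), and a doubly robust estimator that attains it (Theorem~\ref{thm:dr}). For finite-valued measurements we dispense with any model for the treatment mechanism and find the minimax regret for learning a regime (Theorems~\ref{thm:finite} and~\ref{thm:regret}). To our knowledge these are the first minimax results for such regimes in continuous time.

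The way in which we exploit mixed differences is classical. It goes back to Smolyak (1963), and we use the combination formula of Griebel, Schneider and Zenger (1992); see also D\~ung, Temlyakov and Ullrich (2018), and Haji-Ali, Nobile and Tempone (2016) for its use in simulation. Regression under mixed smoothness is known to allow cube-root rates up to logarithms (Lin, 2000; Bibaut and van der Laan, 2019; Fang, Guntuboyina and Sen, 2021). In that literature mixed smoothness is an assumption. Here it is a consequence of the dynamics.

\subsection{Motivating applications}

Clinical guidelines are largely rules about timing. The following examples are all covered by our results.
\begin{enumerate}
\item Give $K$ injections on fixed days.
\item Start treatment at the moment of the first adverse event, or a fixed time after it.
\item At each visit, measure a marker, and let the result decide the treatment and the date of the next visit.
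\item Let visits occur at a given rate, but call the patient in whenever a month has passed without one.
\end{enumerate}
The search for the best rule of the third kind has been studied in discrete time (Murphy, 2003; Robins, Orellana and Rotnitzky, 2008), as has the choice of when to start treatment (Nie, Brunskill and Wager, 2021). The fourth rule is a guaranteed monthly visit.

\subsection{Organization of article}

Section~\ref{sec:form} defines the model, the interventions and the target parameter. Section~\ref{sec:rep} proves the product representation, and Section~\ref{sec:minimax} states the minimax theorem. Sections~\ref{sec:dr} and~\ref{sec:inf} treat doubly robust estimation and inference. Section~\ref{sec:finite} concerns unrestricted treatment mechanisms and optimal regimes, and Section~\ref{sec:disc} discusses limitations. The upper bounds are proved in Appendix~\ref{app:upper} and the lower bounds in Appendix~\ref{app:lower}.

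\section{Formulation of the statistical estimation problem}\label{sec:form}

\subsection{Notation and setup}

The \emph{record} of a subject consists of a baseline covariate $L_0$, finitely many time-stamped covariate events, and finitely many \emph{actions} $(T_i,A_i,M_i)$, $i=1,\dots,N$. Here $T_i$ is the time of the action, $A_i$ is its type in a finite set $\A$, and $M_i$ is a measurement that it produces. We observe $n$ independent copies of the record and of an outcome $Y\in[0,1]$ determined at time $\tau$. Their empirical distribution is $\Pn$. We write $\F_t$ for the $\sigma$-algebra generated by the record up to time $t$, and $N_t(a)$ for the number of actions of type $a$ by time $t$. All spaces are standard Borel and all functions and kernels are measurable.

The data are produced by a \emph{system} $Q$ and a \emph{mechanism} $G$. The system has a state $X(t)$, which need not be observed, and consists of:
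\begin{itemize}
\item the distribution of $(X(0),L_0)$;
\item a rate kernel $q_t(x;dx',d\ell)$, according to which the state jumps from $x$ to $x'$ and emits a covariate event with value $\ell$, where $\ell=\emptyset$ means that nothing is recorded;
\item a probability kernel $R_t(a,x;dx',dm)$, which gives the new state and the measurement when an action of type $a$ is taken at time $t$;
\item a function $y$ such that $Y=y(X(\tau))$.
\end{itemize}
The rates will be bounded. The system can therefore be run from a Poisson process of candidate jump times and a sequence of independent uniform variables. We denote this noise by $\xi$. It determines the record and the outcome under every finite sequence of actions, and so defines the counterfactuals.

The mechanism is an $\F_t$-predictable intensity $\lambda_t(a)$ of actions of type $a$, with total $\lambda_t=\sum_a\lambda_t(a)$. We assume no unmeasured confounding, in the sense that the actions have this intensity conditionally on $\xi$. Given $\xi$, their times and types then have density $g_\tau$ (Jacod, 1975; Andersen et al., 1993, Section II.7), where
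\begin{equation}\label{eq:g}
g_t=\prod_{T_i\le t}\lambda_{T_i}(A_i)\,\exp\Big(-\int_0^t\lambda_s\,ds\Big).
\end{equation}
We write $P$ for the resulting distribution.

\subsection{Interventions}

Fix an integer $K\ge1$, a spacing $\gamma>0$ and a nonempty set $\A^*\subset\A$ of types that an intervention may use. A \emph{ledger} $h$ is an initial segment of a record in which every action is labelled as forced or spontaneous. Let $t(h)$ be the time of its last entry.

\begin{defi}[Regime with at most $K$ deadlines]\label{def:regime}
A regime $G^*$ assigns to each ledger $h$ an intensity $\lambda^*(t,a\mid h)$ for $a\in\A^*$, a deadline $\sigma(h)\in[t(h),\tau-\gamma]\cup\{\infty\}$ and a type $\alpha(h)\in\A^*$. Spontaneous actions occur with intensity $\lambda^*$. If no new entry has been made by time $\sigma(h)$, the deadline expires and an action of type $\alpha(h)$ is forced. After every entry the three functions are evaluated anew. We require that $\sigma(h)\ge s+\gamma$ if $h$ contains a forced action at time $s$, and that $\sigma(h)=\infty$ if $h$ contains $K$ forced actions.
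\end{defi}

The first three examples of Section 1.1 have $\lambda^*=0$. The choice $\sigma(h)=t(h)$ forces an action immediately after an event. No continuity of the regime in the ledger is required.

\begin{defi}[Delays and grace periods]\label{def:delay}
For $u\in[0,1)^K$, the regime \emph{delayed by $u$} works as follows. When a deadline $\sigma$ expires for the $k$th time, the forced action is taken at time $\sigma+\gamma u_k$, and no action is taken in between. It is entered in the ledger \emph{at time $\sigma$}, with the measurement actually obtained, and is followed there by any covariate events of the waiting period. For $j\in\{0,1,\dots\}^K$, the \emph{grace regime} $j$ draws $u$ at random from the density
\[
\chi_j(u)=\prod_{k=1}^K\chi_{j_k}(u_k),\qquad \chi_i(v)=2^i\,\1\{0\le v<2^{-i}\}.
\]
\end{defi}

Thus grace regime $j$ allows a period $\gamma2^{-j_k}$ for the $k$th forced action. We write $|j|=\sum_k|j_k|$.

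\subsection{Statistical model}

Fix positive constants $B$ and $\underline\lambda\le\bar\lambda$.

\begin{assumption}[Bounded rates]\label{ass:Q}
For all $s,t,x,a$, the total mass of $q_t(x;\cdot)$ is at most $B$, and the total variation distance between $R_t(a,x;\cdot)$ and $R_s(a,x;\cdot)$ is at most $B|t-s|$.
\end{assumption}

\begin{assumption}[Bounded intensities of action]\label{ass:G}
We have $\lambda_t\le\bar\lambda$, and $\lambda_t(a)\ge\underline\lambda$ for $a\in\A^*$. The regime satisfies $\sum_a\lambda^*(t,a\mid h)\le\bar\lambda$.
\end{assumption}

Let $\mathcal Q$ be the class of all systems, on arbitrary state spaces, that satisfy Assumption~\ref{ass:Q}.

\begin{remark}[Scope of the model]
The state may contain frailties and the full time-stamped history of its own jumps, and $q_t$ may depend on these and on $t$ in any bounded way. If an action switches the treatment level or reads a marker, $R_t$ does not depend on $t$. Hence $\mathcal Q$ contains all multi-state models, with or without hidden states, in which treatment acts by changing transition rates whose total is at most $B$. The rates may also depend arbitrarily on past action times, provided that the state stores these times with an error whose density has variation at most $2B$. What is excluded is a state that stores the exact instant of an action. Some restriction of this kind is necessary, since changing $R_t$ at a single $t$ changes the effect of acting at that time and leaves $P$ unchanged.
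\end{remark}

Censoring is an action whose type lies outside $\A^*$, and our estimators use nothing that follows it. Death is a covariate event that freezes the state. The analyst may append dummy actions at a known rate after death, so the lower bound in Assumption~\ref{ass:G} is no restriction there.

Throughout, $c$ and $C$ denote positive constants that depend only on $\tau,\gamma,K,|\A|$ and the constants in the assumptions in force. In lower bounds they may also depend on the regime. Statements about rates hold for all $n$ larger than such a constant.

\subsection{Target parameter}\label{sec:target}

Let $\psi(u)$ be the mean of $Y$ under the regime delayed by $u$. The target parameter is
\[
\Psi^{G^*}(Q)=\psi(0).
\]
The mean under grace regime $j$ is $\psi_j=\int\chi_j(u)\psi(u)\,du$.

The ledger of a grace regime can be recovered by replaying the record in time order. An action is read as spontaneous unless an expired deadline is still pending. In that case it is read as the forced action, and its delay, in units of $\gamma$, is denoted by $U_k$. The replay stops at an action outside $\A^*$, at a forced action of the wrong type, or when a deadline has been pending for time $\gamma$. Let $m\le K$ be the number of forced actions completed in the replay. None of this depends on $j$.

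Grace regime $j$ is therefore a mechanism. Its intensity $\lambda^j_t(a)$ equals $\lambda^*(t,a\mid h)$ when no deadline is pending, and equals
\[
\1\{a=\alpha\}\big/\big(\sigma+\gamma2^{-j_k}-t\big)
\]
during the grace period of the $k$th deadline $\sigma$, whose type is $\alpha$. Let $g^j_t$ be \eqref{eq:g} with $\lambda^j$ in place of $\lambda$. It vanishes once a grace period has been missed or the replay has stopped. Let $P^j$ be the corresponding distribution and $\EE^j$ its expectation. By Assumption~\ref{ass:G}, $P^j$ has density $g^j_t/g_t$ with respect to $P$ on $\F_t$, and
\begin{equation}\label{eq:ipw}
\psi_j=\EE_P\big[Y\,g^j_\tau/g_\tau\big].
\end{equation}

\section{Representation of the target parameter by a product of kernels}\label{sec:rep}

For a function $f$ on $[0,1)^k$, points $u,u'$ and a set $S\subset\{1,\dots,k\}$, define the mixed difference
\[
\Delta_Sf=\sum_{S'\subset S}(-1)^{|S'|}f\big(u'_{S'},u_{\{1,\dots,k\}\setminus S'}\big).
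\]
Let $\|f\|_\mix$ be the smallest number such that $|\Delta_Sf|\le\|f\|_\mix\prod_{i\in S}|u_i-u_i'|$ for all $u,u'$ and $S$, including $S=\emptyset$.

\begin{thm}[Product representation]\label{thm:rep}
Under Assumptions~\ref{ass:Q} and~\ref{ass:G}, there are a probability measure $\mu$ and Markov kernels $P_k(v)$, $v\in[0,1)$, on a common space, such that
\begin{equation}\label{eq:prod}
\psi(u)=\mu\,P_1(u_1)\cdots P_K(u_K)\,y
\end{equation}
and, for every bounded $f$,
\begin{equation}\label{eq:lip}
\|P_k(v)f-P_k(v')f\|_\infty\le2\gamma(2B+\bar\lambda)\,|v-v'|\,\|f\|_\infty .
\end{equation}
Consequently $\|\psi\|_\mix\le C$. The same holds if $Y$ is replaced by any $[0,1]$-valued function of the final state and ledger.
\end{thm}

\begin{proof}
Generate the spontaneous actions by thinning an independent Poisson process of rate $\bar\lambda$. Call the points of this process and the candidate jump times of the system \emph{ticks}. They form a Poisson process of rate $B+\bar\lambda$.

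Let $S_k$ be the triple (time, state, ledger) at the $k$th expiry of a deadline, or at time $\tau$ if there is no $k$th expiry. Then $S_{K+1}$ is the final triple, and $Y$ is a function of it. The distribution $\mu$ of $S_1$ does not involve $u$. The expiry times are stopping times, so the ticks and uniform variables used after them are independent of the past. The system reads only its state and the regime reads only its ledger. Hence the conditional distribution of $S_{k+1}$ given the past depends only on $S_k$ and $u_k$. Call it $P_k(u_k)$, with triples at time $\tau$ left fixed. This proves \eqref{eq:prod}.

Now let $v<v'$. Start two runs from the same triple, at a time $\sigma\le\tau-\gamma$, with delays $v$ and $v'$ and the same noise. They agree until time $\sigma+\gamma v$. Except with probability $(B+\bar\lambda)\gamma(v'-v)$, there is no tick in $(\sigma+\gamma v,\sigma+\gamma v']$. The forced action then meets the same state in both runs. By Assumption~\ref{ass:Q} its two results can be coupled so that they differ with probability at most $B\gamma(v'-v)$. Suppose they agree. Nothing else happens in the first run up to time $\sigma+\gamma v'$, because there is no tick and its next deadline is at least $\sigma+\gamma$. Both ledgers date the forced action at $\sigma$. So the runs have the same state and ledger at time $\sigma+\gamma v'$, and they agree from then on. The two distributions of $S_{k+1}$ are therefore within $(2B+\bar\lambda)\gamma(v'-v)$ in total variation, which gives \eqref{eq:lip}.

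Finally, $\Delta_S\psi$ is obtained from \eqref{eq:prod} by replacing $P_k(u_k)$ with $P_k(u_k)-P_k(u'_k)$ for each $k\in S$. Applying \eqref{eq:lip} to each such factor bounds $\|\psi\|_\mix$.
\end{proof}

In particular $|\psi_{(i,\dots,i)}-\psi(0)|\le C2^{-i}$. Since $\lambda$ is determined by the distribution of the observed data, \eqref{eq:ipw} shows that \emph{the target parameter is identified}.

To use the full strength of Theorem~\ref{thm:rep}, let $E_i$ be the operator that averages a function on $[0,1)$ over dyadic intervals of length $2^{-i}$, and put $E_{-1}=0$. On $[0,1)^k$, define
\[
\Pi_J=\sum_{|j|\le J}\ \bigotimes_{i=1}^k\,(E_{j_i}-E_{j_i-1}).
\]
This is the orthogonal projection onto the span $\mathcal V_J$ of the tensor Haar functions of total level at most $J$. Let $z_J(u)$ be the vector of these orthonormal functions and $d_J$ its length. Put
\[
I_J=\{j\in\{0,1,\dots\}^K:\ J-K<|j|\le J\},\qquad b_j=(-1)^{J-|j|}\binom{K-1}{J-|j|}.
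\]
The following facts are standard. Appendix~\ref{app:haar} gives the short proof.

\begin{lemma}\label{lem:haar}
Let $k\le K$ and $J\ge1$.
\begin{enumerate}
\item[(i)] $\|f-\Pi_Jf\|_\infty\le C\|f\|_\mix\,2^{-J}J^{K-1}$.
\item[(ii)] The squared Euclidean norm of $z_J(u)$ equals $d_J$ for all $u$, and $d_J\le C2^JJ^{K-1}$.
\item[(iii)] If $k=K$, then $(\Pi_Jf)(0)=\sum_{j\in I_J}b_j\int\chi_jf$.
\end{enumerate}
\end{lemma}

Together with Theorem~\ref{thm:rep}, this gives
\begin{equation}\label{eq:comb}
\Big|\Psi^{G^*}(Q)-\sum_{j\in I_J}b_j\psi_j\Big|\le C2^{-J}J^{K-1}.
\end{equation}
For $K=2$ we add the means of the $J+1$ grace regimes with $j_1+j_2=J$ and subtract those of the $J$ regimes with $j_1+j_2=J-1$. For any $K$, the windows of each regime in \eqref{eq:comb} have volume of order $2^{-J}$. A single grace period with bias of order $2^{-J}$ would have volume of order $2^{-KJ}$.

\section{Minimax theorem}\label{sec:minimax}

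We say that a regime \emph{uses its $K$ deadlines} if, under some system that satisfies Assumption~\ref{ass:Q} with $B/2$ in place of $B$, its first $K$ actions are all forced with positive probability. Each example in Section 1.1 has this property, with $K$ the largest number of actions it can force. Put
\[
r_n=n^{-1/3}(\log n)^{2(K-1)/3}.
\]

\begin{thm}[Minimax rate]\label{thm:minimax}
Fix a regime as in Definition~\ref{def:regime} and a known mechanism, satisfying Assumption~\ref{ass:G}. Then
\[
\inf_{\hat\psi}\ \sup_{Q\in\mathcal Q}\ \Big(\EE\big(\hat\psi-\Psi^{G^*}(Q)\big)^2\Big)^{1/2}\le Cr_n .
\]
If the regime uses its $K$ deadlines, the left-hand side is also at least $cr_n$.
\end{thm}

The upper bound is a special case of Theorem~\ref{thm:dr} below. The lower bound, proved in Appendix~\ref{app:lower}, holds all the more when the mechanism is unknown.

For $K\ge2$, some coefficients $b_j$ are negative. Negative weights cannot be avoided.

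\begin{prop}[Nonnegative weights]\label{prop:pos}
Let $G^*$ prescribe $K$ actions at fixed times, and fix a mechanism satisfying Assumption~\ref{ass:G}. Let $\hat\psi=\sum_{i=1}^nw_iY_i$, where the weights $w_i\ge0$ are arbitrary functions of the $n$ records. Then the root mean squared error of $\hat\psi$ is at least $cn^{-1/(K+2)}$ for some $Q\in\mathcal Q$ without covariates.
\end{prop}

This covers inverse probability weighting for any grace period, with or without normalization. It also covers the saturated g-computation estimator on any time grid.

\section{Doubly robust estimation}\label{sec:dr}

For grace regime $j$, define predictable versions of
\[
V^j_t=\EE^j[Y\mid\F_{t-}],\qquad V^j_t(a)=\EE^j[Y\mid\F_{t-},\ \text{an action of type $a$ at time }t].
\]
Let $\hat V^j_t$ and $\hat V^j_t(a)$ be predictable estimates with values in $[0,1]$. Let $\hat\lambda$ be an estimate of $\lambda$ that obeys the bounds of Assumption~\ref{ass:G}. We take these to be computed from an independent sample, and we condition on that sample.

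Let $\hat g_t$ be \eqref{eq:g} with $\hat\lambda$ in place of $\lambda$, and let $\hat W^j_t=g^j_t/\hat g_t$, with $0/0=0$. The augmented inverse probability weighted estimating function for $\psi_j$ (van der Laan and Robins, 2003) is
\begin{equation}\label{eq:phi}
\varphi_j=\hat W^j_\tau Y-\sum_{a\in\A}\int_0^\tau\hat W^j_{t-}\bigg(\frac{\lambda^j_t(a)}{\hat\lambda_t(a)}\hat V^j_t(a)-\hat V^j_t\bigg)\big(dN_t(a)-\hat\lambda_t(a)\,dt\big).
\end{equation}
Our estimator is
\[
\hat\psi_J=\Pn\varphi,\qquad\varphi=\sum_{j\in I_J}b_j\varphi_j .
\]
For a family $f=(f_t,f_t(a))$, such as $\hat\lambda-\lambda$ or $\hat V^j-V^j$, put
\[
\|f\|_j^3=\EE^j\Big[\int_0^\tau|f_t|^3dt+\sum_{i\le N}|f_{T_i}(A_i)|^3\Big].
\]
This norm is at most a constant times the supremum norm. Let
\[
\eps=\max_{j\in I_J}\|\hat\lambda-\lambda\|_j,\qquad\delta=\max_{j\in I_J}\|\hat V^j-V^j\|_j .
\]

\begin{thm}[Doubly robust estimation]\label{thm:dr}
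Under Assumptions~\ref{ass:Q} and~\ref{ass:G}, for every $J\ge1$,
\[
\big|\EE\hat\psi_J-\Psi^{G^*}(Q)\big|\le CJ^{K-1}\big(2^{-J}+\eps\delta\big),\qquad
\mathrm{Var}\,\hat\psi_J\le C\,2^JJ^{K-1}/n .
\]
In particular, if $2^{3J}\asymp n(\log n)^{K-1}$ and $\eps\delta\le n^{-1/3}(\log n)^{-(K-1)/3}$, the root mean squared error is at most $Cr_n$.
\end{thm}

\begin{proof}
See Appendix~\ref{app:dr}.
\end{proof}

\begin{remark}[Nuisance rates]
If the mechanism is known, we may take $\hat\lambda=\lambda$ and $\hat V^j=0$. Then $\eps=0$, which gives the upper bound of Theorem~\ref{thm:minimax} for arbitrary covariates. Otherwise it suffices to estimate both nuisance parameters at a polynomial rate faster than $n^{-1/6}$, whatever the value of $K$.
\end{remark}

\section{Inference}\label{sec:inf}

Taking $J$ slightly larger makes the bias negligible, and the usual Wald interval is then valid. Let $\hat s_n^2$ be the sample variance of $\varphi$.

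\begin{cor}\label{cor:clt}
In the setting of Theorem~\ref{thm:dr}, let $J=J_n$ and $D_n=2^JJ^{K-1}$. Suppose that $D_n/n\to0$, that $J^{K-1}(2^{-J}+\eps\delta)=o(\sqrt{D_n/n})$, and that the variance is nondegenerate in the sense that $\liminf_n\mathrm{Var}(\varphi)/D_n>0$. Then $\sqrt n\,(\hat\psi_J-\Psi^{G^*}(Q))/\hat s_n$ converges in distribution to $\mathcal N(0,1)$.
\end{cor}

\begin{proof}
By \eqref{eq:moments} in Appendix~\ref{app:dr}, $\EE\varphi^4\le CD_n^3$. Hence $\EE\varphi^4/(n\,\mathrm{Var}(\varphi)^2)=O(D_n/n)\to0$. This is Lyapunov's condition. By Chebyshev's inequality it also gives $\hat s_n^2/\mathrm{Var}(\varphi)\to1$ in probability. The bias is negligible by Theorem~\ref{thm:dr}.
\end{proof}

\section{Unrestricted mechanisms and optimal regimes}\label{sec:finite}

With general covariates, some knowledge of the nuisance parameters is needed even for a single treatment decision (Robins and Ritov, 1997). We now consider a setting in which none is needed. The mechanism may still depend in any way on past measurements and on the exact times of past visits.

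\begin{assumption}[Finite measurements]\label{ass:finite}
The system emits no covariate events. The baseline covariate and the measurements take values in fixed finite sets. Each value of $L_0$ has probability at least $c_0>0$, and so does each value of the measurement under every $R_t(a,x;\cdot)$.
\end{assumption}

Let $\mathcal R$ be the class of all regimes in Definition~\ref{def:regime} with $\lambda^*=0$. Under Assumption~\ref{ass:finite} such a regime is a decision tree. Given $L_0$ and the measurements so far, it either stops or names the time and type of the next action.

Consider a leaf $(l,m_1,\dots,m_r)$ of the tree, with times $s_1,\dots,s_r$ and types $a_1,\dots,a_r$. Suppose that exactly these actions are taken, at times $s_i+\gamma u_i$. Let $e_k(u_1,\dots,u_k)$ be the probability that $(L_0,M_1,\dots,M_k)=(l,m_1,\dots,m_k)$. Let $e_{r+1}(u_1,\dots,u_r)$ be the mean of $Y$ times the indicator of the leaf. With $f_0=e_0$ and $f_k=e_k/e_{k-1}$,
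\begin{equation}\label{eq:tree}
\Psi^{G^*}(Q)=\sum_{\text{leaves}}\ \prod_{k=0}^{r+1}f_k(0).
\end{equation}
We estimate $f_0$ by a sample proportion. For $1\le k\le r$, we select the subjects with $L_0=l$ whose first $k$ actions have types $a_i$ and times in $[s_i,s_i+\gamma)$, and whose first $k-1$ measurements are $m_1,\dots,m_{k-1}$. Among them we regress $\1\{M_k=m_k\}$ on the delays $U_i=(T_i-s_i)/\gamma$. For $k=r+1$ we regress $Y$ on the delays, among the subjects who match the whole leaf and have no further action.

Each regression is a least squares fit $\tilde f_k$ in $\mathcal V_{J'}$, where $J'=\lceil\frac23\log_2n\rceil$. We set $\tilde f_k=0$ if the fit is not unique. We estimate $f_k(0)$ by $(\Pi_J\tilde f_k)(0)$, truncated to $[0,1]$. Substitution in \eqref{eq:tree} gives an estimator $\tilde\psi_J(G^*)$, which does not involve $\lambda$.

\begin{thm}[Unrestricted mechanism]\label{thm:finite}
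Let $G^*\in\mathcal R$ and $2^{3J}\asymp n(\log n)^{K-1}$. The root mean squared error of $\tilde\psi_J(G^*)$ is at most $Cr_n$, uniformly over all systems and mechanisms that satisfy Assumptions~\ref{ass:Q}--\ref{ass:finite}. If some leaf has $K$ actions, no estimator has a maximal error below $cr_n$.
\end{thm}

Now let larger outcomes be preferable. Let $\hat G$ maximize $\tilde\psi_J$ over the regimes in $\mathcal R$ whose times are multiples of $\gamma/n$, where now $2^{3J}\asymp n(\log n)^{K-2}$.

\begin{thm}[Learning the optimal regime]\label{thm:regret}
Uniformly over all systems and mechanisms that satisfy Assumptions~\ref{ass:Q}--\ref{ass:finite},
\[
\EE\Big[\sup_{G^*\in\mathcal R}\Psi^{G^*}(Q)-\Psi^{\hat G}(Q)\Big]\le C\,n^{-1/3}(\log n)^{(2K-1)/3}.
\]
If $K\gamma<\tau$, every procedure for selecting a regime in $\mathcal R$ has maximal expected regret at least $c\,n^{-1/3}(\log n)^{(2K-1)/3}$, even if the mechanism is known.
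\end{thm}

\begin{proof}
For both theorems, see Appendices~\ref{app:finite} and~\ref{app:lower}.
\end{proof}

\section{Discussion}\label{sec:disc}

A regime that prescribes $K$ instants agrees with the data only on a null set of codimension $K$. We have shown that its mean outcome can nevertheless be estimated at the one-dimensional rate, up to a logarithmic factor which we have determined. The reason is that the state, even when hidden, separates the effects of different delays. Grace periods remain useful, as building blocks to be combined with signs.

The results have limits. They are asymptotic for fixed $K$, and the constants grow quickly with $K$, because a subject must still meet $K$ windows of length $\gamma$. We have not studied performance in finite samples. The spacing $\gamma$ is used in the proof of Theorem~\ref{thm:rep}, and regimes that force several actions at nearly the same time are not covered. The spontaneous intensity $\lambda^*$ must be specified by the analyst. Theorems~\ref{thm:finite} and~\ref{thm:regret} exclude time-stamped covariate events, including an observed time of death. For these, Theorem~\ref{thm:dr} applies, but it needs nuisance estimates.

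Several questions remain. Smoother systems should allow faster rates, and it would be useful to choose $J$ from the data. The representation \eqref{eq:prod} is not specific to time, and we expect it to remove the horizon from the exponent for continuous doses in partially observed systems as well.

\appendix

\section{Analysis of the estimators}\label{app:upper}

\subsection{Proof of Lemma~\ref{lem:haar}}\label{app:haar}

Write $H_j=\bigotimes_i(E_{j_i}-E_{j_i-1})$. In one dimension and for $i\ge1$, the value $(E_i-E_{i-1})f(u)$ is half the average of $f(v)-f(v\pm2^{-i})$ over the dyadic interval of length $2^{-i}$ that contains $u$. The sign points to the sibling interval. Applying this in every coordinate with $j_i\ge1$ gives $\|H_jf\|_\infty\le2^{-|j|}\|f\|_\mix$. The sums of $H_jf$ over $j\in\{0,\dots,l\}^k$ converge uniformly to $f$, since $f$ is Lipschitz. At most $(l+1)^{K-1}$ indices have $|j|=l$. Summing over $l>J$ proves (i).

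There are $\prod_i2^{(j_i-1)_+}\le2^{|j|}$ Haar functions of level $j$. Their supports partition the cube, and their squares add up to their number at every point. This proves (ii).

For (iii), note that $(\bigotimes_iE_{j_i})f(0)=\int\chi_jf$. When $\Pi_J$ is expanded, the coefficient of $\bigotimes_iE_{j_i}$ is
\[
\sum_{e\in\{0,1\}^K:\ |j|+|e|\le J}(-1)^{|e|}=\sum_{v=0}^{J-|j|}(-1)^v\binom Kv=(-1)^{J-|j|}\binom{K-1}{J-|j|}.
\]
This vanishes for $|j|\le J-K$.\qed

\subsection{Proof of Theorem~\ref{thm:dr}}\label{app:dr}

We first control the observed delays.

\begin{lemma}\label{lem:delay}
For $k\le K$, $\theta\ge1$ and $f\ge0$, we have $\EE_P[\theta^N\1\{m\ge k\}f(U_1,\dots,U_k)]\le C_\theta\int f$.
\end{lemma}

\begin{proof}
By \eqref{eq:g}, $\theta^Ng_\tau\le(\theta\bar\lambda)^N$. The right-hand side is a constant times the density of the mechanism in which every type has constant intensity $\theta\bar\lambda$. Under that mechanism, given the past at the $i$th expiry, the time to the next action has density at most $\theta\bar\lambda|\A|$. Integrate out $U_k,\dots,U_1$ in turn.
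\end{proof}

\paragraph{Moments.} Suppose that $k$ forced actions have been completed by time $t$. Each contributes a factor $\chi_{j_i}(U_i)/\gamma$ to $g^j_t$. Each spontaneous action contributes at most $\bar\lambda$, and the remaining survival factors are at most one. Also $\hat g_t\ge C^{-1-N}$ whenever $g^j_t>0$. Hence
\[
\hat W^j_t\le C^{1+N}\prod_{i\le k}\chi_{j_i}(U_i).
\]
This bounds the first term of \eqref{eq:phi}. It also bounds the $N$ jumps of the integral, since $\hat W^j_{t-}\lambda^j_t(a)/\hat\lambda_t(a)=\hat W^j_t$ at an action of type $a$. In the Lebesgue part of the integral, $\hat\lambda_t\le\bar\lambda$, and $\lambda^j_t\le\bar\lambda$ unless a deadline is pending. While deadline $k+1$ is pending, $\hat W^j_{t-}\lambda^j_t$ is at most the displayed bound times the density of the waiting time, which integrates to one. After enlarging $C$, we obtain
\[
|\varphi|\le C^{1+N}\sum_{k=0}^m\Xi_k(U_1,\dots,U_k),\qquad\Xi_k(u)=\sum_{j\in I_J}\ \prod_{i\le k}\chi_{j_i}(u_i).
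\]

For $1\le k\le K$, let $\Gamma_l$ be the sum of $\prod_{i\le k}\chi_{j_i}(u_i)$ over the $k$-dimensional indices $j$ with $|j|=l$. Since $\int\chi_i\chi_{i'}=2^{\min(i,i')}$ and $\sum_{v\in\mathbb Z}2^{-|v|/2}<6$,
\[
\|\Gamma_l\|_2^2=2^l\sum_{|j|=|j'|=l}2^{-|j-j'|/2}\le6^K2^l(l+1)^{K-1}.
\]
An index of length $k$ and sum $l$ has at most $(J-l+1)^K$ extensions in $I_J$. So $\Xi_k\le\sum_{l\le J}(J-l+1)^K\Gamma_l$, and the triangle inequality gives $\|\Xi_k\|_2^2\le C2^JJ^{K-1}$. This also holds for $\Xi_0=|I_J|\le CJ^{K-1}$. Moreover $\|\Xi_k\|_\infty\le2^J|I_J|$. Lemma~\ref{lem:delay} now yields
\begin{equation}\label{eq:moments}
\EE_P\varphi^2\le C\,2^JJ^{K-1},\qquad\EE_P\varphi^4\le C\,(2^JJ^{K-1})^3 .
\end{equation}
The first inequality proves the variance bound. The same estimates justify the integrability of the terms below.

\paragraph{Bias.} Put $\rho_t=g_t/\hat g_t$ and $\kappa_t(a)=\lambda_t(a)/\hat\lambda_t(a)-1$. Under $P^j$ all actions lie in $\A^*$, and
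\[
\rho_\tau=1+\sum_{i\le N}\rho_{T_i-}\kappa_{T_i}(A_i)-\int_0^\tau\rho_{t-}(\lambda_t-\hat\lambda_t)\,dt .
\]
Since $\hat W^j_t=\rho_tg^j_t/g_t$, we have $\EE_P[\hat W^j_\tau Y]=\EE^j[\rho_\tau Y]$. Insert the last display, and in each term replace $Y$ by its conditional expectation. This gives
\[
\EE_P[\hat W^j_\tau Y]=\psi_j+\EE^j\Big[\sum_{i\le N}\rho_{T_i-}\kappa_{T_i}(A_i)V^j_{T_i}(A_i)-\int_0^\tau\rho_{t-}(\lambda_t-\hat\lambda_t)V^j_t\,dt\Big].
\]
To compute the mean of the integral term in \eqref{eq:phi}, replace $dN_t(a)$ by its $P$-compensator $\lambda_t(a)\,dt$ and change measure to $P^j$. The result is
\[
\EE^j\int_0^\tau\rho_{t-}\Big(\sum_a\lambda^j_t(a)\kappa_t(a)\hat V^j_t(a)-(\lambda_t-\hat\lambda_t)\hat V^j_t\Big)dt .
\]
Under $P^j$ we may replace $\lambda^j_t(a)\,dt$ by $dN_t(a)$. Subtracting,
\[
\EE_P\varphi_j-\psi_j=\EE^j\Big[\sum_{i\le N}\rho_{T_i-}\kappa_{T_i}(A_i)\,(V^j-\hat V^j)_{T_i}(A_i)-\int_0^\tau\rho_{t-}(\lambda_t-\hat\lambda_t)(V^j-\hat V^j)_t\,dt\Big].
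\]
Here $|\kappa_t(a)|\le|\lambda_t(a)-\hat\lambda_t(a)|/\underline\lambda$ and $\rho_t\le C^{1+N}$. Under $P^j$, $N$ is at most $K$ plus a Poisson variable with mean $\bar\lambda\tau$. H\"older's inequality with three exponents equal to $3$ therefore gives $|\EE_P\varphi_j-\psi_j|\le C\eps\delta$. Sum over $j\in I_J$ and use \eqref{eq:comb}.\qed

\subsection{Upper bounds in Theorems~\ref{thm:finite} and~\ref{thm:regret}}\label{app:finite}

\paragraph{The regression functions.} Fix a leaf. Theorem~\ref{thm:rep}, applied to its fixed schedule, gives $\|e_k\|_\mix\le C$. Assumption~\ref{ass:finite} gives $e_k\ge c_0^{k+1}$ for $k\le r$. The product rule for differences expresses $\Delta_S(f_ke_{k-1})$ as the sum over $S'\subset S$ of $(\Delta_{S'}f_k)(\Delta_{S\setminus S'}e_{k-1})$, with the undifferenced coordinates at suitable endpoints. Solving for the term $S'=S$ and using induction on $|S|$ shows that $\|f_k\|_\mix\le C$.

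Now consider the subjects selected for the $k$th regression, $1\le k\le r$. By \eqref{eq:g}, their delays have subdensity $\gamma^ke_{k-1}g_{T_k}\ge c$. As there are no covariate events, the factor $g_{T_k}$ is a function of the leaf and the delays, and it does not involve $M_k$. The subdensity of the delays jointly with $M_k=m_k$ is thus $\gamma^ke_kg_{T_k}$. Hence the regression function is $f_k$. The same argument with $g_\tau$ applies to $k=r+1$.

The next lemma therefore applies to every factor in \eqref{eq:tree}; for $k=0$ it concerns a sample mean. Its control of the Gram matrix follows Cohen, Davenport and Leviatan (2013).

\begin{lemma}\label{lem:ls}
Consider $n$ independent copies of $(\iota,U,Y')$, with a selection indicator $\iota\in\{0,1\}$ and a response $Y'\in[0,1]$. Suppose that on $\{\iota=1\}$ the variable $U$ has subdensity at least $c_1$ on $[0,1)^k$, where $k\le K$, and that $\EE[Y'\mid\iota=1,U]=f(U)$ with $\|f\|_\mix\le C$. Let $\tilde f$ be the least squares fit in $\mathcal V_{J'}$, and let $1\le J\le J'$ and $t\ge1$. With probability at least $1-2e^{-t}-Ce^{-n^{1/4}}$,
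\[
\big|(\Pi_J\tilde f)(0)-f(0)\big|\le C\Big(2^{-J}J^{K-1}+\big(t\,2^JJ^{K-1}/n\big)^{1/2}\Big).
\]
\end{lemma}

\begin{proof}
Put $z=z_{J'}$ and $\hat\Sigma=\Pn[\iota\,z(U)z(U)^\top]$. The matrix Chernoff inequality (Tropp, 2012, Theorem 1.1) concerns a sum of independent positive semidefinite $d\times d$ matrices, each of norm at most $b$, whose mean has smallest eigenvalue $\nu$. It implies that the smallest eigenvalue of the sum is below $\nu/2$ with probability at most $d\,e^{-\nu/(8b)}$. For $n\hat\Sigma$ we have $\nu\ge nc_1$ and, by Lemma~\ref{lem:haar}(ii), $b=d=d_{J'}\le Cn^{2/3}(\log n)^{K-1}$. So $\hat\Sigma\succeq(c_1/2)I$ except with probability $Ce^{-n^{1/4}}$.

On this event, let $v$ be the vector $z(0)$ with all coordinates of total level above $J$ set to zero, so that $v^\top v=d_J$. Then $(\Pi_J\tilde f)(0)=\Pn[wY']$, where $w=\iota\,v^\top\hat\Sigma^{-1}z(U)$. These weights satisfy
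\[
\Pn w^2=v^\top\hat\Sigma^{-1}v\le2d_J/c_1,\qquad\Pn[w\,(\Pi_{J'}f)(U)]=(\Pi_Jf)(0).
\]
The error therefore equals
\[
\Pn\big[w(Y'-f(U))\big]+\Pn\big[w\,(f-\Pi_{J'}f)(U)\big]+\big((\Pi_Jf)(0)-f(0)\big).
\]
Given the design, Hoeffding's inequality bounds the first term by $C(td_J/n)^{1/2}$ with probability at least $1-2e^{-t}$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:haar}(i), the second is at most $Cd_J^{1/2}2^{-J'}J'^{\,K-1}\le C(d_J/n)^{1/2}$. Lemma~\ref{lem:haar}(i) also bounds the third.
\end{proof}

\paragraph{Conclusion.} The sum \eqref{eq:tree} has a bounded number of terms, and all true and estimated factors lie in $[0,1]$. The error of $\tilde\psi_J(G^*)$ is thus at most the sum of the errors of the factors. Integrating the tail bound of Lemma~\ref{lem:ls} proves the upper bound in Theorem~\ref{thm:finite}.

For Theorem~\ref{thm:regret}, round every time of a regime down to a multiple of $\gamma/n$. This preserves the spacing $\gamma$. On each leaf the original times are the rounded times with delays below $1/n$. Since $\|e_{r+1}\|_\mix\le C$, rounding changes the mean outcome by at most $C/n$. The trees have a bounded number of nodes, so there are at most $n^C$ rounded regimes. Apply Lemma~\ref{lem:ls} with $t$ a large multiple of $\log n$, and take a union bound. With probability at least $1-1/n$, all rounded regimes are estimated to within
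\[
C\Big(2^{-J}J^{K-1}+\big(2^JJ^{K-1}\log n/n\big)^{1/2}\Big)\le Cn^{-1/3}(\log n)^{(2K-1)/3}.
\]
The regret is then at most twice this quantity plus $C/n$. It is always at most one.\qed

\section{Lower bounds}\label{app:lower}

The testing arguments below are standard (Tsybakov, 2009, Chapter 2); the work lies in realizing the alternatives as systems in $\mathcal Q$. We let the estimator see the whole record, even after censoring, which can only help it.

\subsection{Systems with hidden marks}

Fix a regime $G^*$ and a base system that satisfies Assumption~\ref{ass:Q} with $B/2$. Let $\omega$ be a list consisting of a baseline value and time-stamped covariate events. Let $s_k(\omega,m_1,\dots,m_{k-1})$ be the time at which $G^*$ would force its $k$th action if it saw exactly these covariates and measurements and took no spontaneous action. It is $\infty$ if there is no such action. For an actual record, let $\omega_k$ list the covariates that precede the $k$th action, and put
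\[
Z_k=\big|T_k-s_k(\omega_k,M_1,\dots,M_{k-1})\big|,\qquad k=1,\dots,K,
\]
with $Z_k=\infty$ if $N<k$. Under $G^*$, we have $Z=0$ whenever the first $K$ actions are forced.

Under $P$, any functions $f_k\ge0$ with $f_k(\infty)=0$ satisfy
\begin{equation}\label{eq:Z}
\EE_P\prod_{k=1}^Kf_k(Z_k)\le C\prod_{k=1}^K\int_0^\infty f_k .
\end{equation}
To see this, condition on the record up to action $k-1$. The next action has intensity at most $\bar\lambda$. Until it occurs, the value of $s_k$ changes only at covariate events, whose expected number is at most $B\tau$. So the conditional mean of $f_k(Z_k)$ is at most $2\bar\lambda(1+B\tau)\int f_k$. Now iterate over $k=K,\dots,1$.

We enlarge the state so that it stores the covariates with their times, the measurements, an independent uniform variable $\zeta$, and marks $\Theta_1,\dots,\Theta_K$ that are initially zero. Put $\varrho=2/B$. At the $k$th action, draw $\eta_k$ uniformly from $(0,\varrho)$ and set
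\[
\Theta_k=\eta_k\1\{\eta_k>Z_k\}.
\]
For a given state, $Z_k$ is either infinite or a $1$-Lipschitz function of the time of the action. So the distribution of $\Theta_k$ is $(B/2)$-Lipschitz in that time, in total variation, and the enlarged system satisfies Assumption~\ref{ass:Q}. The distribution of the record is unchanged under every mechanism and regime. Given the record, the marks are independent. For any function $p$ with values in $[0,1]$, we may take $Y=\1\{\zeta\le p(\Theta)\}$. The \emph{null system} has $p=1/2$.

\subsection{The alternative}

Let $\mathcal J=\{j:|j|=J,\ j_1\ge J/2\}$, so that $|\mathcal J|\asymp J^{K-1}$. Let $\mathcal B$ be the union over $j\in\mathcal J$ of the disjoint boxes $\prod_k(\varrho2^{-j_k-1},\varrho2^{-j_k}]$. The \emph{alternative system} has $p=\frac12+\frac14\1_{\mathcal B}$.

With $\beta(v)=\min\{1,2(1-v)_+\}$, the conditional probability that $\Theta_k\in(\varrho2^{-i-1},\varrho2^{-i}]$ equals $2^{-i-1}\beta(2^iZ_k/\varrho)$. Given the record, $Y$ is therefore Bernoulli with mean $\frac12+\frac14F(Z)$, where
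\[
F(z)=2^{-J-K}\sum_{j\in\mathcal J}\prod_{k=1}^K\beta\big(2^{j_k}z_k/\varrho\big).
\]
We have $0\le F\le F(0)\asymp2^{-J}J^{K-1}$. For $j,j'\in\mathcal J$, we have $\sum_k\max(j_k,j'_k)=J+|j-j'|/2$. Hence \eqref{eq:Z} gives
\[
\EE_PF(Z)^2\le C2^{-3J}\sum_{j,j'\in\mathcal J}2^{-|j-j'|/2}\le C2^{-3J}J^{K-1}.
\]
The Kullback--Leibler divergence is at most the $\chi^2$-divergence, which for one subject is $\EE_PF(Z)^2/4$. So the divergence of the alternative from the null, for $n$ subjects, satisfies
\begin{equation}\label{eq:KL}
\mathrm{KL}\le Cn2^{-3J}J^{K-1}.
\end{equation}

\subsection{Lower bounds in Theorems~\ref{thm:minimax} and~\ref{thm:finite}}

Choose a base system under which the first $K$ actions of $G^*$ are forced with probability $p_0>0$. The target is $1/2$ under the null. Since $F\ge0$, it is at least $\frac12+\frac14p_0F(0)$ under the alternative. Take $2^{3J}\asymp n(\log n)^{K-1}$, with a constant large enough that \eqref{eq:KL} is at most $1/2$. By Pinsker's inequality the two distributions of the sample are within $1/2$ in total variation. Under one of them, any estimator therefore errs by at least $p_0F(0)/8\asymp r_n$ with probability at least $1/4$. This proves the lower bound in Theorem~\ref{thm:minimax}.

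For Theorem~\ref{thm:finite}, use a base system without jumps in which $L_0$ and all measurements are independent and uniform. The enlarged systems satisfy Assumption~\ref{ass:finite} whenever any system does, and $p_0>0$ because some leaf has $K$ actions.\qed

\subsection{Lower bound in Theorem~\ref{thm:regret}}

Use the same uniform base system. Consider the fixed schedules
\[
s_1^\nu=2\nu\varrho2^{-J/2},\qquad s^\nu_k=\tau-(K-k+1)\gamma\quad(2\le k\le K),
\]
for the integers $\nu\ge0$ with $s^\nu_1\le\tau-K\gamma$. There are $M\asymp2^{J/2}$ of them, and each belongs to $\mathcal R$. Let $Q_\nu$ be the alternative system built from schedule $\nu$. Let $F_\nu$ be the corresponding $F(Z)$, regarded as a function of the action times. Since $j_1\ge J/2$ on $\mathcal J$, $F_\nu$ vanishes unless $|T_1-s_1^\nu|<\varrho2^{-J/2}$. Hence $\sum_\nu F_\nu\le F(0)$.

Under any regime $G^*\in\mathcal R$, the distribution of the action times does not depend on $\nu$. It follows that
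\[
\sum_\nu\Big(\Psi^{G^*}(Q_\nu)-\tfrac12\Big)\le\tfrac14F(0),
\]
and all terms are nonnegative. Schedule $\nu$ attains $\frac12+\frac14F(0)$ under $Q_\nu$. So a regime can have regret below $F(0)/8$ for at most one $\nu$, and a selection procedure defines an estimator of $\nu$.

By Fano's inequality, any estimator of $\nu$ errs with average probability at least $1-(\overline{\mathrm{KL}}+\log2)/\log M$, where $\overline{\mathrm{KL}}$ is the largest divergence from the common null. Take $2^{3J}\asymp n(\log n)^{K-2}$, with a constant large enough that \eqref{eq:KL} is at most $\frac14\log M$. For large $n$ the error probability is then at least $1/2$. For some $\nu$, the expected regret is therefore at least $F(0)/16\asymp n^{-1/3}(\log n)^{(2K-1)/3}$.\qed

\subsection{Proof of Proposition~\ref{prop:pos}}

Use a base system without covariates and with constant measurements. Compare the null with the system in which $p(\Theta)=\frac12+\frac1{2K}\sum_k\1\{\Theta_k=0\}$. The target is $1/2$ under both, and the records have the same distribution under both. Under the second system, the conditional mean of $Y_i$ is $\frac12+D_i$, where $D_i$ is the value of $\frac1{2K}\sum_k\min(Z_k/\varrho,1)$ for subject $i$. By \eqref{eq:Z}, $P(D_i\le h)\le Ch^K$ for $h<1/(2K)$.

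Suppose that the root mean squared error is at most $\epsilon$ under both systems. The conditional bias and variance under the null give $\EE(\sum w_i-1)^2\le4\epsilon^2$ and $\EE\sum w_i^2\le4\epsilon^2$. The conditional bias under the second system then gives $\EE\sum w_iD_i\le2\epsilon$. Since the weights are nonnegative, the Cauchy--Schwarz inequality yields
\[
1-2\epsilon\le\EE\sum_iw_i\le\EE\sum_iw_i\1\{D_i\le h\}+\frac1h\,\EE\sum_iw_iD_i\le2\epsilon\,(Cnh^K)^{1/2}+\frac{2\epsilon}h .
\]
Taking $h=n^{-1/(K+2)}$ shows that $\epsilon\ge cn^{-1/(K+2)}$.\qed

\end{document}
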